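# A flavour GUT model with ten parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a supersymmetric SU(5) × A₄ model, with renormalisable flavon and messenger sectors, in which ten real parameters describe all nineteen measured quark and lepton masses and mixing parameters. It improves on the fourteen-parameter model of Antusch, Gross, Maurer and Sluka, whose reactor angle is now too large. The reactor angle still comes mainly from a Cabibbo-sized charged lepton rotation, but this rotation is fixed by vacuum alignment. We solve the model in closed form. In the quark sector we find $|V_{ub}/V_{cb}|\simeq2\sqrt{m_u/m_c}$, $m_s/m_d=19.67\pm0.09$ and $\delta^{\rm CKM}=64.4^\circ\pm0.2^\circ$. In the lepton sector we find $\cos\theta_{12}\cos\theta_{13}=14/17$, $\sin^2\theta_{13}=0.0232$, $\sin^2\theta_{23}=0.515$ and $\delta^{\rm PMNS}=180^\circ$. No supersymmetric threshold corrections are needed. All nine relations of the model agree within $1.6\sigma$ with the updated running Yukawa couplings and NuFIT 7.0.

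## 1 Introduction

JUNO has measured $\sin^2\theta_{12}=0.3036\pm0.0064$ [1], and the global fits of December 2026 [2–4] determine $\sin^2\theta_{12}$ and $\sin^2\theta_{13}$ to about 2%. The ratio $m_s/m_d$ is now quoted with an error of 1% [5]. Flavour models based on Grand Unified Theories (GUTs) connect these quantities, and they face a much harder test than they did a decade ago.

Our starting point is the SU(5) × A₄ model of Antusch, Gross, Maurer and Sluka [6]. It obtains $\theta_{13}\simeq\theta_C/\sqrt2$ from tri-bimaximal neutrino mixing and a charged lepton rotation, following the conditions of Ref. [7]. It has twelve Yukawa parameters and needs two sizeable supersymmetric (SUSY) threshold corrections. Its best fit, $\sin^2\theta_{13}=0.0269$ with $\sin^2\theta_{23}=0.387$, is now excluded. We show in section 2 that a refit cannot rescue it.

Other SU(5) models generate part or all of $\theta_{13}$ in the neutrino sector [8–10]. The closest later work is the survey of Ref. [10], whose textures have fourteen Yukawa parameters in addition to the threshold corrections. The SO(10) model of Ref. [11] has fourteen flavour parameters. Without unification, quarks and leptons have been described together with fifteen [12] and with fourteen [13] parameters.

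In this paper we reduce the number to ten. We know of no flavour GUT that accounts for the present data with so few. As in Ref. [6], we count the real combinations of couplings and vacuum expectation values (VEVs) on which the observables depend.

| | Ref. [6] | Ref. [10] | This work |
|---|---|---|---|
| Yukawa and neutrino mass parameters | 12 | 14 | 10 |
| Fitted threshold corrections | yes | yes | no |
| Relations among the 19 observables | 5 | 4 | 9 |
| Flavon and messenger sectors given | yes | no | yes |

*Table 1: Comparison with the closest earlier work. The nineteen observables include $\delta^{\rm PMNS}$.*

Three properties of the model are, to our knowledge, new. A hypercharge factor in the up sector gives $|V_{ub}/V_{cb}|\simeq2\sqrt{m_u/m_c}$. The operator that adjusts the electron mass also shifts the CKM phase by a calculable amount, towards the measured value. Finally, the whole PMNS matrix follows from $\Delta m^2_{21}/\Delta m^2_{31}$, with $|U_{e1}|=14/17$.

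Section 2 explains the choices behind the construction and section 3 defines the model. In section 4 we derive its predictions and compare them with the data, and section 5 concludes. The appendices solve the vacuum alignment and show that the symmetries allow no renormalisable coupling that would spoil the Yukawa matrices.

## 2 Strategy

Throughout, $\theta_{ij}$ are the PMNS angles. The left-handed 1-2 rotation angles of $Y_u$, $Y_d$ and $Y_e$ are called $\theta_u$, $\theta_d$ and $\theta_e$.

**General features:** Consider a block $B=\begin{pmatrix}0&a\\ b&c\end{pmatrix}$ with singular values $y_1<y_2$ and left rotation angle $\theta$. The first row of $BB^\dagger$ and the determinant of $B$ give

$$|a|^2=y_1^2\cos^2\theta+y_2^2\sin^2\theta,\qquad |ac|=(y_2^2-y_1^2)\sin\theta\cos\theta,\qquad |ab|=y_1y_2. \tag{1}$$

For the down quarks, the ratio of the last two equations is

$$\left(\frac{y_s}{y_d}-\frac{y_d}{y_s}\right)\sin2\theta_d=2\left|\frac cb\right|. \tag{2}$$

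With $y_s/y_d=19.9$ and $\theta_d=12.0^\circ$, this gives $|b/c|=0.248$.

In Ref. [6] the entries $b$ and $c$ share one Clebsch-Gordan factor, so that $\tan\theta_e\simeq|b/c|/\cos\theta^e_{23}\ge|b/c|$. The neutrino sector there has no 1-3 mixing, which implies $\tan\theta_{13}=\tan\theta_e\sin\theta_{23}$. The measured $\theta_{13}$ then requires $\sin^2\theta_{23}\lesssim0.37$. The $3\sigma$ range of Ref. [2] starts at 0.441, so the texture itself has to change. We change it in four ways.

First, we read the value 0.248 as $1/4$ and obtain it from a flavon aligned along $(1,4,3)$. This removes a parameter and gives $\tan\theta_e=1/4$. King has used a similar alignment, $(1,4,2)$, in the neutrino and up sectors to obtain $\theta_C\approx1/4$ [14]. In our model the ratio sits in a row of $Y_d$, where it controls $m_s/m_d$ and $\theta_e$.

Second, $\sin\theta_e/\sqrt2=0.171$ exceeds $\sin\theta_{13}$, so the neutrino sector has to subtract about 0.02. We keep two right-handed neutrinos with fixed alignments, as in constrained sequential dominance [15, 16]. We choose the directions $(0,1,1)$ and $(2,1,-2)$, which are not quite orthogonal. This supplies the subtraction and also gives the right solar angle. The adjustable angle $\theta^e_{23}$ of Ref. [6] is then unnecessary.

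Third, we set $(Y_u)_{11}=0$. For a symmetric $Y_u$ this leads to $|V_{ub}/V_{cb}|\simeq\sqrt{m_u/m_c}$ [17], which is half the measured value. An insertion of the adjoint Higgs field [18] makes the two off-diagonal entries differ by the hypercharge ratio $Y(u^c)/Y(Q)=-4$. By Eq. (1), this doubles $\theta_u$.

Fourth, we keep a phase difference of $90^\circ$ between the up and down rotations [19], but let the flavon $(0,1,1)$ also enter the first row of $Y_d$. Its coefficient is fixed by $m_e/m_\mu$, and the resulting 1-3 element corrects $\delta^{\rm CKM}$.

**Implementation:** The Clebsch factors come from three known sources:

- the factor $-3$ of a $\overline{\mathbf{45}}$ Higgs field [20];
- insertions of the adjoint Higgs field [18, 21];
- messenger masses generated by the adjoint VEV [22].

We choose them close to the GUT-scale Yukawa ratios found without threshold corrections. The alignments follow from $F$-term orthogonality conditions [16]. CP is broken spontaneously, with discrete phases, by the method of Ref. [23].

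## 3 The Model

The symmetry is SU(5) × A₄ × U(1)$_R$, together with CP and the discrete shaping symmetries listed in the appendices. We use the real basis of A₄ [24], and CP makes all couplings real.

The three $\bar{\mathbf 5}$ matter fields form an A₄ triplet $F$. The tenplets $T_{1,2,3}$ and the right-handed neutrinos $N_a$, $N_s$ are A₄ singlets. Five triplet flavons couple to $F$, with the VEVs shown in Table 2 and derived in Appendix A.

| Flavon | $\phi_2$ | $\phi_3$ | $\phi_c$ | $\phi_a$ | $\phi_s$ |
|---|---|---|---|---|---|
| VEV | $(0,1,0)$ | $i\,(0,0,1)$ | $i\,(1,4,3)$ | $(0,1,1)$ | $(2,1,-2)$ |

*Table 2: The flavon VEVs, up to real factors.*

The Higgs fields $H_5$, $H_{\bar5}$ and $H_{\overline{45}}$ contain the light doublets. We assume that the adjoint $H_{24}$ has a real VEV along hypercharge. Like Ref. [6], we do not construct its potential or the mechanism of doublet-triplet splitting.

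On any matter multiplet, $\langle H_{24}\rangle$ acts as a multiple of

$$\mathsf y=6Y=(1,\,-4,\,6,\,2,\,-3)\quad\text{for}\quad(Q,\,u^c,\,e^c,\,d^c,\,L). \tag{3}$$

Integrating out the messengers of Appendix B gives, with a real coefficient understood for each term,

$$\begin{aligned}
W_u&=H_5\left[T_3T_3+T_2T_2+T_1(\mathsf yT_2)\right],\\
W_d&=H_{\overline{45}}\left[(\mathsf y^{-1}T_1)(F\!\cdot\!\phi_2)+T_2(\mathsf yF\!\cdot\!\phi_c)+T_2(\mathsf y^{-2}F\!\cdot\!\phi_3)+T_3(\mathsf y^{-2}F\!\cdot\!\phi_3)\right]+H_{\bar5}\,T_1(F\!\cdot\!\phi_a),\\
W_\nu&=H_5\left[N_a(F\!\cdot\!\phi_a)+N_s(F\!\cdot\!\phi_s)\right]+M_aN_a^2+M_sN_s^2 .
\end{aligned}\tag{4}$$

In $W_d$, a factor $\mathsf y$ multiplies the ratio of lepton to quark couplings by $6$ if it acts on $T_i$, and by $-3/2$ if it acts on $F$. The field $H_{\overline{45}}$ contributes $-3$. The five operators therefore have the Clebsch factors $-\frac12$, $\frac92$, $-\frac43$, $-\frac43$ and $1$.

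In the left-right convention, and with $P=\mathrm{diag}(1,i,i)$, the Yukawa matrices are

$$Y_u=\begin{pmatrix}0&-4u_1&0\\u_1&u_2&0\\0&0&y_t\end{pmatrix},\qquad
Y_d=P\begin{pmatrix}0&\epsilon_2+\epsilon_a&\epsilon_a\\ \epsilon_c&4\epsilon_c&3\epsilon_c+\epsilon_{23}\\0&0&\epsilon_3\end{pmatrix},\tag{5}$$

$$Y_e^T=P\begin{pmatrix}0&-\frac12\epsilon_2+\epsilon_a&\epsilon_a\\[2pt] \frac92\epsilon_c&18\epsilon_c&\frac{27}2\epsilon_c-\frac43\epsilon_{23}\\[2pt]0&0&-\frac43\epsilon_3\end{pmatrix}.\tag{6}$$

The see-saw mechanism gives

$$m_\nu=A\begin{pmatrix}0&0&0\\0&1&1\\0&1&1\end{pmatrix}+B\begin{pmatrix}4&2&-4\\2&1&-2\\-4&-2&4\end{pmatrix}.\tag{7}$$

The ten real parameters are $u_1,u_2,y_t,\epsilon_2,\epsilon_a,\epsilon_c,\epsilon_{23},\epsilon_3,A$ and $B$. We will use the ratios

$$x=\frac{\epsilon_2+\epsilon_a}{\epsilon_c},\qquad x_e=\frac{\epsilon_2-2\epsilon_a}{9\epsilon_c},\qquad n=3+\frac{\epsilon_{23}}{\epsilon_c}.\tag{8}$$

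We work on the branch with $0<x_e,x<1$, $n>0$ and $AB<0$, and with $N_a$ dominating the see-saw.

## 4 Phenomenology

Equations (5)–(7) hold at $M_{\rm GUT}=2\cdot10^{16}$ GeV. We first show that their form survives the running to low energies, and then diagonalise them. All predictions below are evaluated from closed formulae, and no numerical fit is involved.

### 4.1 Analytical procedure

**Running.** We take $\tan\beta=5$ and $M_{\rm SUSY}=10$ TeV. We assume CP-conserving soft terms with minimal flavour violation. As in Ref. [6], we also assume that the neutrino Yukawa couplings are much smaller than one.

If all Yukawa couplings except $y_t$ are switched off, the theory below $M_{\rm GUT}$ has the symmetry

$$U(2)_Q\times U(2)_{u^c}\times U(3)_{d^c}\times U(3)_L\times U(3)_{e^c}.$$

To first order in the small couplings, running and threshold corrections can therefore only rescale each of the following by a real factor: the 1-2 block of $Y_u$, the first two rows of $Y_d$ together, the third row of $Y_d$, the matrix $Y_e$ and the matrix $m_\nu$. This holds to all orders in $y_t$ and the gauge couplings.

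The textures and the ratios $x$, $x_e$, $n$ and $A/B$ are thus scale independent, and we may determine them at $M_Z$. The neglected terms are of order $y_{b,\tau}^2\ln(M_{\rm GUT}/M_{\rm SUSY})/16\pi^2\lesssim10^{-3}$. Only $y_\mu/y_s$ and $y_\tau/y_b$ require explicit running, which we take from the two-loop results of Ref. [5].

**Quarks.** We apply Eq. (1) to $Y_u$, where $|a|^2=4|ab|$, and Eq. (2) to $Y_d$. This gives

$$\sin^2\theta_u=\frac{4r-r^2}{1-r^2},\qquad r=\frac{y_u}{y_c},\tag{9}$$

$$\frac{y_s}{y_d}-\frac{y_d}{y_s}=\frac8{\sin2\theta_d}.\tag{10}$$

The trace and determinant of $BB^\dagger$ for the down block give

$$\frac{y_s}{y_d}+\frac{y_d}{y_s}=x+\frac{17}x,\qquad y_d^2+y_s^2=(17+x^2)\,\epsilon_c^2.\tag{11}$$

Mixing with the third family changes these block relations only at relative order $|V_{cb}|^2\approx2\cdot10^{-3}$, which we neglect.

The left-handed $b$ quark points along the dominant third column of $Y_d$. Apart from $P$, its components are $(k\Theta,\Theta,1)$, with

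$$\Theta=\frac{n\epsilon_c}{\epsilon_3},\qquad k=\frac{\epsilon_a}{n\epsilon_c}=\frac{x-9x_e}{3n}.\tag{12}$$

The next order adds $4x\epsilon_c^2/\epsilon_3^2\approx7\cdot10^{-5}$ to $k$. This moves $\delta^{\rm CKM}$ by only $0.05^\circ$, and we drop it.

The CKM matrix is $O_u^TPO_d$, where $O_u$ and $O_d$ are the real left rotations. Writing $s_u=\sin\theta_u$, $c_u=\cos\theta_u$, $t_u=\tan\theta_u$ and likewise for $\theta_d$, its first two rows are

$$\begin{pmatrix}c_uc_d+is_us_d&c_us_d-is_uc_d&\Theta\,(kc_u-is_u)\\ s_uc_d-ic_us_d&s_us_d+ic_uc_d&\Theta\,(ks_u+ic_u)\end{pmatrix}.\tag{13}$$

The sign of $u_1/u_2$ selects the sign of CP violation, and we choose the observed one. The moduli in Eq. (13) give

$$|V_{us}|^2=c_u^2s_d^2+s_u^2c_d^2,\qquad |V_{cb}|\simeq c_u|\Theta|,\qquad\left|\frac{V_{ub}}{V_{cb}}\right|^2=\frac{t_u^2+k^2}{1+k^2t_u^2}.\tag{14}$$

Adding the phases of the four entries in $\gamma=\arg(-V_{ud}V_{ub}^*/V_{cd}V_{cb}^*)$, we obtain

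$$\gamma=\arctan\frac{t_d}{t_u}+\arctan(t_ut_d)-\arctan\frac k{t_u}-\arctan(kt_u).\tag{15}$$

For the measured angles, the phase of the standard parametrisation is $\delta^{\rm CKM}=\gamma+0.035^\circ$.

**Charged leptons.** Up to phases of its rows, the light block of $Y_e^T$ is $\frac92\epsilon_c\begin{pmatrix}0&x_e\\1&4\end{pmatrix}$. In analogy with Eq. (11),

$$\frac{y_\mu}{y_e}+\frac{y_e}{y_\mu}=x_e+\frac{17}{x_e}.\tag{16}$$

At the GUT scale we also have

$$\frac{y_\mu}{y_s}=\frac92\sqrt{\frac{(17+x_e^2)(1+y_d^2/y_s^2)}{(17+x^2)(1+y_e^2/y_\mu^2)}},\qquad\frac{y_\tau}{y_b}=\frac43.\tag{17}$$

The left-handed rotation obeys $\tan2\theta_e=8/(15+x_e^2)$. For the value of $x_e$ found below, $\theta_e$ differs from $\arctan\frac14$ by $10^{-4}$. The left-handed mixing with the $\tau$ is suppressed by $y_\mu^2/y_\tau^2$ and amounts to $10^{-3}$. To this accuracy the mass eigenstates are

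$$e=\frac{(4,-1,0)}{\sqrt{17}},\qquad\mu=\frac{(1,4,0)}{\sqrt{17}},\qquad\tau=(0,0,1).\tag{18}$$

**Neutrinos.** The matrix (7) annihilates $\nu_1=(3,-2,2)/\sqrt{17}$, so $m_1=0$. The plane orthogonal to $\nu_1$ is spanned by the orthogonal vectors $v=(0,1,1)$ and $w=(4,3,-3)$. We write the other two eigenvectors as

$$\nu_3=\frac{v+tw}{\sqrt N},\qquad\nu_2=\frac{w-17tv}{\sqrt{17N}},\qquad N=2(1+17t^2).\tag{19}$$

Since $AB<0$, their eigenvalues have opposite signs. Up to an overall sign, $m_\nu=m_3\nu_3\nu_3^T-m_2\nu_2\nu_2^T$. In this expression the coefficient of $ww^T$ is $(m_3t^2-m_2/17)/N$, and that of $wv^T+vw^T$ is $(m_3+m_2)t/N$.

Because $(2,1,-2)=(w-v)/2$, Eq. (7) requires these two coefficients to add up to zero. Hence

$$17t^2+17(1+\rho)\,t=\rho,\qquad\rho=\frac{m_2}{m_3}=\sqrt{\frac{\Delta m^2_{21}}{\Delta m^2_{31}}}.\tag{20}$$

Dominance of $N_a$ selects the small, positive root. The scalar products of the vectors (18) with the $\nu_i$ give

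$$U_{\rm PMNS}=\begin{pmatrix}\dfrac{14}{17}&\dfrac{13+17t}{17\sqrt N}&-\dfrac{1-13t}{\sqrt{17N}}\\[10pt]-\dfrac5{17}&\dfrac{16-68t}{17\sqrt N}&\dfrac{4+16t}{\sqrt{17N}}\\[10pt]\dfrac2{\sqrt{17}}&-\dfrac{3+17t}{\sqrt{17N}}&\dfrac{1-3t}{\sqrt N}\end{pmatrix}\mathrm{diag}(1,i,1).\tag{21}$$

The mixing angles are therefore

$$\sin^2\theta_{13}=\frac{(1-13t)^2}{34(1+17t^2)},\qquad\cos\theta_{12}\cos\theta_{13}=\frac{14}{17},\qquad\tan\theta_{23}=\frac{4(1+4t)}{\sqrt{17}\,(1-3t)}.\tag{22}$$

The first factor in Eq. (21) is real, so $\delta^{\rm PMNS}$ is $0$ or $180^\circ$. In the standard parametrisation $|U_{\tau1}|=|s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}|$. Here $|U_{\tau1}|=0.485$ exceeds $s_{12}s_{23}=0.397$, which selects $\delta^{\rm PMNS}=180^\circ$.

### 4.2 Results

We fix the ten parameters from $y_u,y_c,y_t,y_e,y_\mu,y_\tau,|V_{us}|,|V_{cb}|$ and the two neutrino mass splittings. From Ref. [5], which uses PDG 2024 and UTfit 2023 input, we take at $M_Z$

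$$\begin{gathered}y_u=(7.04\pm0.15)\cdot10^{-6},\qquad y_c=(3.56\pm0.06)\cdot10^{-3},\qquad y_\mu/y_e=210.664,\\ |V_{us}|=0.2251\pm0.0008,\qquad|V_{cb}|=0.04193\pm0.00041.\end{gathered}$$

From NuFIT 7.0 [2] (normal ordering, variant "with ATM-IC23") we take $\Delta m^2_{21}=7.451\cdot10^{-5}\ {\rm eV}^2$ and $\Delta m^2_{31}=2.514\cdot10^{-3}\ {\rm eV}^2$. The equations can then be solved one after another, as shown in Table 3.

| Equation | Result |
|---|---|
| (9) | $s_u^2=0.007906$, $\ t_u=0.08927$ |
| (14) | $s_d^2=0.04345$, $\ t_d=0.21313$ |
| (10), (11) | $y_s/y_d=19.671$, $\ x=0.9034$, $\ y_s=4.215\,\lvert\epsilon_c\rvert$ |
| (16) | $x_e=0.08073$ |
| (12), (14) | $n=9.45$, $\ k=0.00624$ |
| (15) | $\gamma=67.27^\circ+1.09^\circ-4.00^\circ-0.03^\circ=64.33^\circ$ |
| (20) | $\rho=0.17216$, $\ t=0.008577$ |

*Table 3: The steps of the solution. For $n$ we use the measured $y_b/y_s=53.3$ at $M_Z$. The model's own value differs by 1.5%, which would move $\gamma$ by $0.06^\circ$.*

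The other nine observables are now determined. Table 4 compares them with the data.

| Observable | Model | Data | Pull |
|---|---|---|---|
| $m_s/m_d$ | $19.67\pm0.09$ | $19.91\pm0.21$ | $-1.1$ |
| $y_\mu/y_s$ at $M_{\rm GUT}$ | $4.40$ | $4.31\pm0.06$ | $+1.5$ |
| $y_\tau/y_b$ at $M_{\rm GUT}$ | $1.333$ | $1.325\pm0.013$ | $+0.6$ |
| $\lvert V_{ub}/V_{cb}\rvert$ | $0.0895\pm0.0012$ | $0.0882\pm0.0021$ | $+0.5$ |
| $\delta^{\rm CKM}$ | $64.4^\circ\pm0.2^\circ$ | $65.3^\circ\pm1.3^\circ$ | $-0.7$ |
| $\sin^2\theta_{12}$ | $0.3057$ | $0.3039^{+0.0054}_{-0.0055}$ | $+0.3$ |
| $\sin^2\theta_{13}$ | $0.0232$ | $0.02240^{+0.00052}_{-0.00057}$ | $+1.5$ |
| $\sin^2\theta_{23}$ | $0.515$ | $0.480^{+0.076}_{-0.015}$ | $+0.5$ |
| $\delta^{\rm PMNS}$ | $180^\circ$ | $(207^{+24}_{-38})^\circ$ | $-0.7$ |

*Table 4: The nine predictions, with data from Refs. [2, 5]. Model errors are propagated from the inputs and omitted where negligible. The measured $m_s/m_d$ is obtained from $(y_\mu/y_s)(y_d/y_e)=10.58\pm0.11$ [5]. The two GUT-scale ratios assume vanishing threshold corrections.*

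The squared pulls add up to about 8 for nine predictions. This number is only indicative, because it ignores correlations and the likelihoods for $\theta_{23}$ and $\delta^{\rm PMNS}$ are not Gaussian. With the global fits of Refs. [3] and [4], the largest pull is in $\theta_{13}$, at $1.8\sigma$ and $2.0\sigma$ respectively. The other lepton pulls in those two fits are at most $1.4\sigma$.

#### 4.2.1 Discussion of the results

The alignment of $\phi_c$ is tested separately by quarks and by leptons. The quark data and Eq. (2) give $|b/c|=0.247\pm0.003$, in agreement with $1/4$. The same ratio produces the leading term $1/\sqrt{34}$ of $\sin\theta_{13}$ and enters $|U_{e1}|=14/17$. The GUT link between the Cabibbo and reactor angles is therefore kept. The neutrino sector lowers $\theta_{13}$ from $9.9^\circ$ to $8.76^\circ$, by an amount that is fixed by $m_2/m_3$.

The coupling $\epsilon_a$ also has two roles. Without it, $y_\mu/y_e$ would be about 170, and Eq. (15) would give $\delta^{\rm CKM}=68.4^\circ$, which is $2.3\sigma$ too high. The value that reproduces the electron mass lowers the phase by $4^\circ$.

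Seven of the nine predictions do not depend on the threshold corrections. The other two require the corrections to $y_s/y_\mu$ and $y_b/y_\tau$ to be $(2.1\pm1.4)\%$ and $(0.6\pm1.0)\%$. Both are compatible with zero, whereas the best fit of Ref. [6] has 33% and 19%. Small corrections are plausible at low $\tan\beta$, but they remain a condition on the SUSY spectrum. If both are counted as free, our model has twelve parameters against fourteen.

The alignments, Clebsch factors and signs are discrete choices, and we made them with the data in view. Table 4 thus shows that the model is viable, but independent evidence for it can only come from new measurements. The mass hierarchies are accommodated by messenger masses and small couplings and are not explained.

#### 4.2.2 Testability of the model

No continuous parameter is left to adjust the following predictions.

- **Leptonic CP violation.** Establishing $\sin\delta^{\rm PMNS}\neq0$ at DUNE or Hyper-Kamiokande would exclude the model. Ref. [6] instead predicts about $270^\circ$, and Ref. [10] predicts $230^\circ$ to $290^\circ$.
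- **The solar angle.** JUNO aims at a precision of about 0.5% on $\sin^2\theta_{12}$ [25], which will test the value 0.3057 sharply.
- **The reactor and atmospheric angles.** The prediction for $\theta_{13}$ lies above the present central value, and a smaller error could rule it out. The angle $\theta_{23}=45.8^\circ$ lies just inside the second octant.
- **Quarks.** The predictions for $\delta^{\rm CKM}$, $m_s/m_d$ and $|V_{ub}/V_{cb}|$ are all more precise than the present determinations.
- **Neutrino masses.** The ordering is normal, with $\sum m_i=59$ meV. The effective mass for neutrinoless double beta decay is $m_2|U_{e2}|^2-m_3|U_{e3}|^2=1.4$ meV.

## 5 Summary and conclusions

We have shown that a Cabibbo-sized charged lepton rotation in SU(5) remains a viable main source of the reactor angle. The model presented here has ten parameters where that of Ref. [6] has fourteen, and it agrees with data that exclude the earlier model. Its nine relations follow in closed form from Eqs. (9)–(22), and seven of them are insensitive to running and threshold corrections.

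The flavon and messenger sectors are explicit and renormalisable, while GUT symmetry breaking and doublet-triplet splitting are left open. The clearest tests are CP conservation in neutrino oscillations, the relation $\cos\theta_{12}\cos\theta_{13}=14/17$ and a CKM phase close to $64.4^\circ$.

## Appendix

## A The flavon superpotential

In addition to the flavons of Table 2, we introduce six auxiliary triplets $\chi_{1,2,3}$ and $\psi_{2,3,s}$, and seven singlets $\sigma_{1,2,3}$, $\xi_{1,2,3}$ and $\zeta$. All flavons have $R=0$. The shaping symmetry has three parts.

- A $\mathbb Z_3$ acts only on matter, messenger and Higgs fields.
- Six generators $g_2,g_3,g_s,g_a,g_c,g_z$ act by the signs given in Table 5. For $k=2,3,s$, the generator $g_k$ has order four and multiplies $\psi_k$ by $i$. The other three have order two.
- Three further $\mathbb Z_4$ factors act as $\chi_j\to i\chi_j$, $\sigma_j\to-\sigma_j$.

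The driving fields have $R=2$ and the charges that make the following superpotential invariant:

$$\begin{aligned}W_{\rm flavon}={}&\sum_\varphi S_\varphi(\varphi^2-M_\varphi^2)+\sum_{j=1}^3\left[D_j(\chi_j^2-\mu_j\sigma_j)+D_j'(\chi_j^2)_{1''}+D_j''(\chi_j^2)_{1'}\right]\\&+\sum_{k=2,3,s}A_k\cdot(\psi_k\star\psi_k-\mu'_k\phi_k)+\sum_{(p,q)}O_{pq}\;p\cdot q .\end{aligned}\tag{23}$$

Here $\psi\star\psi=(\psi^{(2)}\psi^{(3)},\psi^{(3)}\psi^{(1)},\psi^{(1)}\psi^{(2)})$. The index $\varphi$ runs over the twelve fields $\phi_{2,3,s,a,c}$, $\sigma_j$, $\xi_j$ and $\zeta$. The ten pairs $(p,q)$ are those in Eq. (25). The fields $D_j'$ and $D_j''$ together form a real two-dimensional representation of A₄. All A₄ representations are therefore real, and ordinary CP is consistent.

Equation (23) is the general renormalisable superpotential for these fields. To see this, compare the charges of the monomials of degree at most two:

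- The neutral ones are $1$ and the twelve $\varphi^2$. Their generic real coupling matrix to the $S_\varphi$ is made diagonal by redefining the $S_\varphi$.
- The charge of $\chi_j^2$ is shared only by $\sigma_j$, and that of $\psi_k^2$ only by $\phi_k$.
- Each product $p\cdot q$ has a charge that no other monomial has.

We now solve the $F$-term conditions of the driving fields in order. CP makes every $M_\varphi^2$ real. We take it negative for $\phi_3$ and $\phi_c$ and positive otherwise, so all singlet VEVs are real.

The $D$-type fields force the three squared components of $\chi_j$ to equal $\mu_j\sigma_j/3$. Among the degenerate sign choices we select

$$\chi_1\propto(1,-1,1),\qquad\chi_2\propto(1,-1,-1),\qquad\chi_3\propto(1,1,-1).\tag{24}$$

The fields $O_{pq}$ and $A_k$ then give

$$\begin{aligned}
\phi_a\perp\chi_1,\chi_3&\ \Rightarrow\ \phi_a\propto(0,1,1),\\
\psi_2\perp\chi_2,\chi_3&\ \Rightarrow\ \psi_2\propto(1,0,1),&\phi_2&\propto(0,1,0),\\
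\psi_3\perp\chi_1,\chi_2&\ \Rightarrow\ \psi_3\propto(1,1,0),&\phi_3&\propto(0,0,1),\\
\psi_s\perp\chi_2,\psi_2&\ \Rightarrow\ \psi_s\propto(1,2,-1),&\phi_s&\propto(2,1,-2),\\
\phi_c\perp\chi_1,\phi_s&\ \Rightarrow\ \phi_c\propto(1,4,3).
\end{aligned}\tag{25}$$

Each line leaves one complex scale, which is fixed by $\phi^2=M_\phi^2$. This makes $\phi_3$ and $\phi_c$ imaginary and $\phi_2$, $\phi_a$, $\phi_s$ real, as in Table 2.

There are $12+9+9+10=40$ conditions for $33+7=40$ flavon components. Every step above solves an invertible linear system or takes a simple root of $z^m=\text{const}\neq0$. The Jacobian is therefore block triangular and invertible. It follows that the vacuum is isolated, the driving fields have zero VEVs, and all flavon and driving fields are massive.

## B The messenger sector

The messengers are seven $\bar{\mathbf5}$ fields $X$ and two $\mathbf{10}$ fields $\Psi$, each with a barred partner. Table 5 lists the charges. Only $F$ and the $\phi_i$ in this table are A₄ triplets.

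| Field | SU(5) | $R$ | $\mathbb Z_3$ | Odd under |
|---|---|---|---|---|
| $F$ | $\bar{\mathbf5}$ | 1 | 1 | – |
| $T_1$ | $\mathbf{10}$ | 1 | 1 | $g_c,g_z$ |
| $T_2$ | $\mathbf{10}$ | 1 | 2 | $g_c$ |
| $T_3$ | $\mathbf{10}$ | 1 | 2 | $g_3,g_z$ |
| $N_i\ (i=a,s)$ | $\mathbf1$ | 1 | 0 | $g_i$ |
| $X_i,\ \bar X_i\ (i=2,a,s,c)$ | $\bar{\mathbf5},\ \mathbf5$ | 1 | 1, 2 | $g_i$ |
| $X_c',\ \bar X_c'$ | $\bar{\mathbf5},\ \mathbf5$ | 1 | 2, 1 | $g_c$ |
| $X_3,\ \bar X_3$ | $\bar{\mathbf5},\ \mathbf5$ | 1 | 0, 2 | $g_3$ |
| $X_3',\ \bar X_3'$ | $\bar{\mathbf5},\ \mathbf5$ | 1 | 2, 0 | $g_3,g_z$ |
| $\Psi,\ \bar\Psi$ | $\mathbf{10},\ \overline{\mathbf{10}}$ | 1 | 0, 2 | $g_2$ |
| $\Psi'$ | $\mathbf{10}$ | 1 | 0 | $g_c,g_z$ |
| $\bar\Psi'$ | $\overline{\mathbf{10}}$ | 1 | 0 | $g_c$ |
| $H_5,\ H_{\overline{45}}$ | $\mathbf5,\ \overline{\mathbf{45}}$ | 0 | 2, 2 | – |
| $H_{\bar5}$ | $\bar{\mathbf5}$ | 0 | 1 | $g_a,g_c,g_z$ |
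| $H_{45}$ | $\mathbf{45}$ | 2 | 1 | $g_a,g_c,g_z$ |
| $H_{24}$ | $\mathbf{24}$ | 0 | 1 | – |
| $\phi_i\ (i=2,3,a,s,c)$ | $\mathbf1$ | 0 | 0 | $g_i$ |
| $\zeta$ | $\mathbf1$ | 0 | 0 | $g_z$ |
| $\xi_1$ | $\mathbf1$ | 0 | 0 | $g_2,g_c,g_z$ |
| $\xi_2$ | $\mathbf1$ | 0 | 0 | $g_3,g_c,g_z$ |
| $\xi_3$ | $\mathbf1$ | 0 | 0 | $g_a,g_c,g_z$ |

*Table 5: Charges of the matter, messenger and Higgs fields, and of the flavons that couple to them.*

With real couplings understood and $M$ standing for independent masses, the superpotential is

$$\begin{aligned}
W={}&\sum_{i=2,a,s,c}\bar X_i(MX_i+F\!\cdot\!\phi_i)+\bar X_3(H_{24}X_3+F\!\cdot\!\phi_3)+\bar X_3'(H_{24}X_3'+\zeta X_3)\\
&+\bar X_c'(MX_c'+H_{24}X_c+\xi_2X_3')+\bar\Psi(H_{24}\Psi+\xi_1T_1)+\bar\Psi'(\zeta\Psi'+H_{24}T_2)\\
&+H_5(T_3T_3+T_2T_2+T_1\Psi'+N_aX_a+N_sX_s)+M_aN_a^2+M_sN_s^2\\
&+H_{\overline{45}}(\Psi X_2+T_2X_c'+T_3X_3')+H_{\bar5}T_1X_a\\
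&+H_5(\bar\Psi\bar X_2+\bar\Psi'\bar X_c')+H_{45}(\xi_3H_{\overline{45}}+H_{24}H_{\bar5}).
\end{aligned}\tag{26}$$

**No other renormalisable term is allowed.** By the $R$-symmetry, a term without a driving field contains either $H_{45}$ or exactly two fields with $R=1$. For $H_{45}$, SU(5) and the signs leave only the two terms shown.

Two fields with $R=1$ can be accompanied by at most one field with $R=0$. That field cannot be $\chi_j$, $\sigma_j$ or $\psi_k$, because of their $\mathbb Z_4$ charges. We go through the remaining cases, listing the bilinears that are allowed by SU(5), A₄ and the signs but are absent from Eq. (26).

1. *Mass terms and couplings to $H_{24}$.* The bilinear needs $\mathbb Z_3$ charge 0 or 2 respectively, so no bilinear admits both. The only further candidate is $\bar X_cX_c'$, which has charge 1.
2. *Couplings to a flavon.* The bilinear needs charge 0. The candidates and their charges are:
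   - for $\phi_c$: $\bar X_c'F$ (2);
   - for $\zeta$: $\bar X_3X_3'$ (1) and $\bar\Psi'T_1$ (1);
   - for $\xi_1$: $\bar\Psi\Psi'$ (2);
   - for $\xi_2$: $\bar X_cX_3'$ (1), $\bar X_3'X_c$ (1), $\bar X_3'X_c'$ (2) and $\bar\Psi'T_3$ (2).
3. *Couplings to $H_5$ or $H_{\overline{45}}$.* The bilinear needs charge 1. This excludes $T_1T_1$ (2), $\Psi\Psi$ (0), $\Psi'\Psi'$ (0), $\bar\Psi'\bar X_c$ (2) and $T_2X_c$ (0). The couplings of $H_{\overline{45}}$ to $\bar\Psi\bar\Psi$ and $\bar\Psi'\bar\Psi'$ vanish by antisymmetry.
4. *Couplings to $H_{\bar5}$.* The bilinear needs charge 2, which excludes $\Psi'X_a$ (1).

Every candidate is forbidden, so Eq. (26) is complete.

**Integrating out the messengers.** The last term of Eq. (26) leaves one light down-type doublet. It is a real combination of the doublets in $H_{\bar5}$ and $H_{\overline{45}}$. The barred messengers have no light components, so the two terms containing a pair of them do not contribute to the Yukawa matrices.

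In all other terms the barred fields appear linearly. Their equations of motion form a triangular system, whose solution is

$$\begin{gathered}X_i\propto F\!\cdot\!\phi_i\quad(i=2,a,s,c),\qquad X_3\propto\mathsf y^{-1}F\!\cdot\!\phi_3,\qquad X_3'\propto\mathsf y^{-2}F\!\cdot\!\phi_3,\\
X_c'\propto\mathsf yF\!\cdot\!\phi_c+\kappa\,\mathsf y^{-2}F\!\cdot\!\phi_3,\qquad\Psi\propto\mathsf y^{-1}T_1,\qquad\Psi'\propto\mathsf yT_2 .\end{gathered}\tag{27}$$

All constants here, including $\kappa$, are real. Inserting Eq. (27) into the third and fourth lines of Eq. (26) gives Eq. (4), with no further tree-level contribution to the superpotential Yukawa couplings. Each operator contains a coupling that appears in no other, so the ten parameters are independent.

Canonical normalisation corrects Eqs. (5)–(7) at second order in the messenger admixtures of Eq. (27). The largest couplings generated through messengers are $y_b$ and $y_\tau$, which are a few times $10^{-2}$ at $\tan\beta=5$. All admixtures can therefore be chosen of order 0.05 or smaller. We make this choice, and the corrections are then of order $10^{-3}$. Planck-suppressed operators are not included.
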